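\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
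\newcommand{\F}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title[$\mu$-invariants of Dirichlet twists]{The $\mu$-invariants of Dirichlet twists over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwasawa's conjecture $\mu=0$ predicts that the congruence modules of $\Lambda$-adic Hilbert Eisenstein series have no $p$-torsion. We prove that, over every totally real field, this conjecture and Greenberg's analog for $\GL_2$ hold up to an error $O(p^{-n})$ after twisting by most Dirichlet characters of order $p^n$. The untwisted conjectures remain open. There are three steps. First, we bound the $\mu$-invariant of an arbitrary Galois lattice from below by the content of a determinant that depends only on the Galois image and the local conditions. Second, we show that the $\mu$-invariants of Dirichlet twists approach this bound, with no hypothesis on the image. Third, we compute the bound for representations induced from totally real fields.
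\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

Let $p$ be an odd prime, and let $v$ be the valuation of $\ol{\Q}_p$ with $v(p)=1$. Let $\O$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$, and put $\Lambda=\O[[X]]$. The $\mu$-invariant of a finitely generated $\Lambda$-module $\cX$ is
$$
\mu(\cX):=v(\varpi)\cdot\length_{\Lambda_{(\varpi)}}\cX_{(\varpi)} .
$$
It is finite exactly when $\cX$ is torsion. For $\cX=\Lambda/(f)$ it is the least valuation of a coefficient of $f$, which we denote by $\mu(f)$.

Eisenstein congruence modules are a basic example. By Ohta \cite{Oht} over $\Q$ and Shih \cite[\S 6]{Shi} over totally real fields, the congruence module of an ordinary $\Lambda$-adic Eisenstein series $\mathcal E(\chi_1,\chi_2)$ is $\Lambda/(A(\chi_1,\chi_2))$, where $A(\chi_1,\chi_2)$ is a Deligne--Ribet $p$-adic $L$-function \cite{DR} times Euler factors. Whether this module has $p$-torsion is Iwasawa's problem $\mu=0$. Over $\Q$ the theorem of Ferrero and Washington \cite{FW} settles it. Over a general totally real field it is open, and it is one of the main obstacles to carrying the cyclotomic theory over to Hilbert modular forms. On the cuspidal side, Greenberg \cite[Conjecture 1.11]{Gre2} expects every ordinary elliptic curve over $\Q$ to be isogenous to one with $\mu=0$. This does not extend to all number fields \cite{Dri}, so one would also like to know what the $\mu$-invariant ought to be in general.

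We do not prove the conjectures of Iwasawa and Greenberg. We give an explicit lower bound for the $\mu$-invariant of every Galois lattice, and we show that it is the true value, in the limit, for twists by Dirichlet characters. The statements use the following objects.

\begin{itemize}
\item $\Q_\infty$ is the cyclotomic $\Z_p$-extension of $\Q$, and $\Lambda$ is identified with $\O[[\Gal(\Q_\infty/\Q)]]$.

\item $T$ is a free $\O$-module of finite rank with a continuous action of $G_\Q$, unramified outside a finite set of primes $S\ni p$. It is given with a $G_{\Q_p}$-stable direct summand $\Fil T$. We put $g=\operatorname{rank}(T/\Fil T)$.

\item $W=\Hom(T,\mu_{p^\infty})$ and $\Fil W=\Hom(T/\Fil T,\mu_{p^\infty})$. The module $\cX(T)$ is the Pontryagin dual of Greenberg's Selmer group \cite{Gre1}
$$
\ker\big(H^1(\Q_S/\Q_\infty,W)\to H^1(\Q_{\infty,p},W/\Fil W)\big),
$$
and $\mu(T)=\mu(\cX(T))$. Local conditions away from $p$ would not change $\mu(T)$.

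\item $\cA\subset\End_\O(T)$ is the $\O$-span of the image of $G_\Q$, and $T^-$ is the $(-1)$-eigenspace of a complex conjugation. For $a\in\cA$, we let $\pi(a):T^-\to T/\Fil T$ be the map induced by $a$.

\item The $g\times g$ minors of $\pi(a)$ are polynomials in the coordinates of $a$ in an $\O$-basis of $\cA$. We let $\mu_0(T)$ be the least valuation of their coefficients. It is $0$ if $g=0$, and $\infty$ if there is no nonzero minor.

\item Dirichlet characters are ordered by conductor. We write ``$f(\psi)=O(b_n)$ \emph{for most $\psi$ of order $p^n$}'' if, for every $\delta>0$, there is a constant $C$ such that for all large $n$ the characters with $f(\psi)>Cb_n$ have upper density at most $\delta$ among those of order $p^n$.
\end{itemize}

\begin{thm}\label{thm:A}
Let $T$ be as above.
\begin{enumerate}
\item We have $\mu(T\otimes\psi)\geq\mu_0(T)$ for every Dirichlet character $\psi$ of $p$-power order, including the trivial one.
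\item If $\mu_0(T)$ is finite, then $\mu(T\otimes\psi)-\mu_0(T)=O(p^{-n})$ for most $\psi$ of order $p^n$.
\end{enumerate}
In particular, $\inf_\psi\mu(T\otimes\psi)=\mu_0(T)$, where $\psi$ runs over the characters of $p$-power order.
\end{thm}

Nothing is assumed about the image of $G_\Q$, and $\cX(T)$ need not be torsion. The error term cannot be improved to $o(p^{-n})$ without proving $\mu(T)=\mu_0(T)$; see Remark~\ref{rem:sharp}. Representations of $G_F$, for a number field $F$, are covered by inducing them to $G_\Q$ together with their filtrations. For totally real $F$ the bound vanishes on a suitable lattice.

\begin{thm}\label{thm:B}
Let $F$ be totally real, and let $\rho:G_F\to\GL_2(\O[1/p])$ be continuous, irreducible, totally odd and finitely ramified. Suppose that a $G_{F_{\mathfrak p}}$-stable line is given for each $\mathfrak p\mid p$. If the reduction of $\rho$ is reducible, assume that its two characters differ on each $G_{F_{\mathfrak p}}$. Then $\rho$ has a stable lattice $L$ with $\mu_0(\Ind_F^\Q L)=0$.
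\end{thm}

This applies to nearly ordinary Hilbert cusp forms, including those congruent to Eisenstein series. We record three consequences of the two theorems. For a totally even character $\chi$ of $G_F$ of finite order, let $G_\chi$ be the numerator of the Deligne--Ribet $p$-adic $L$-function of $\chi$, viewed as a power series.

\begin{cor}\label{cor:DR}
For every totally real $F$ and every such $\chi$, we have $\mu(G_{\chi\psi})=O(p^{-n})$ for most $\psi$ of order $p^n$. The same bound holds for the congruence modules $\Lambda/(A(\chi_1\psi,\chi_2))$.
\end{cor}

\begin{cor}\label{cor:fields}
Let $K$ be any number field, and let $\Q_\psi$ be the field cut out by $\psi$. The classical cyclotomic $\mu$-invariants satisfy $\mu(K\Q_\psi)-\mu(K\Q_{\psi^p})=O(1)$ for most $\psi$ of order $p^n$.
\end{cor}

\begin{cor}\label{cor:AV}
Let $B$ be an abelian variety over a number field $F$, with good ordinary reduction at all primes above $p$. Then $\mu_0(\Ind_F^\Q T_pB)$ is finite, so the twisted Selmer groups of $B$ over $F\Q_\infty$ have $\mu$-invariant $O(1)$, and hence are cotorsion, for most $\psi$ of order $p^n$. If $B$ is an elliptic curve, $F$ is totally real and $p$ is unramified in $F$, then for a suitable $F$-isogenous curve these $\mu$-invariants are $O(p^{-n})$ for most $\psi$ of order $p^n$.
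\end{cor}

For an elliptic curve over $\Q$, the number $p^{\mu_0}$ is the largest order of a Galois-stable cyclic $p$-subgroup that is odd and lies in the formal group at $p$. In this case Theorem~\ref{thm:A}(1) for trivial $\psi$ is Greenberg's bound \cite[\S 5]{Gre2}. Related bounds appear in \cite{Dri} and \cite{BP}, and the variation of $\mu$ with the lattice was found by Schneider and Perrin-Riou; see \cite{Per}. For $\Fil T=T$, the equality $\mu=\mu_0$ contains Iwasawa's conjecture and Conjecture~A of Coates and Sujatha \cite{CS}. The former is known for Galois $p$-extensions of abelian fields \cite{FW,Iwa}. Greenberg's conjecture over $\Q$ is treated in recent preprints of Lin and Yin \cite{LY} at Eisenstein primes, and of Geng and Zhai \cite{GZ} and Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} at large primes. The cotorsion statement in Corollary~\ref{cor:AV} is a twisted form of Mazur's conjecture \cite{Maz}.

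The closest precedent known to us for Theorem~\ref{thm:A}(2) is the work of Kriz and Nordentoft \cite{KN}. For an elliptic curve over $\Q$ with a nonzero Kurihara number, they obtain many twists of $p$-power order whose central $L$-value has small valuation. For Kurihara's method over totally real fields see \cite{Kur}, and for further work on horizontal families see \cite{FN,Hor}. Our argument uses neither an Euler system nor a main conjecture, except to translate the result into Corollary~\ref{cor:DR}.

\subsection{Ideas of the proof}
After localizing at $\varpi$, a single matrix $M$ over $\cA\otimes\Lambda_{(\varpi)}$ computes the Selmer complexes of all modules over this ring. This rests on the formalism of Nekov\'a\v{r} \cite{Nek} and Fukaya--Kato \cite{FK}, and resembles the organizing matrices of Mazur and Rubin \cite{MR}. The Fitting ideal of $\cX(T)$ is generated by the values at $M$ of universal polynomials, whose content is $\mu_0(T)$. This gives the lower bound. The invariant $\mu_0$ is an integral analog of the structural rank in transcendence theory \cite{Roy}.

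Twisting by characters of prime conductor $\ell$ deforms $M$. The first derivative is a cup product, as in Sharifi's reciprocity maps \cite{Sha}. It is governed by the Frobenius of $\ell$ in a Heisenberg extension, much as in the work of Smith \cite{Smi}. The key point is that these derivatives span all first order deformations of $M$, up to row and column operations. Keeping the cyclotomic variable generic is what makes this true for an arbitrary Galois image. A nonzero polynomial then cannot vanish to high order along the deformation.

Theorem~\ref{thm:B} is a combinatorial statement. We choose the lattice as in Langton's semistable reduction theorem \cite{Lan}, and apply the argument by which Arsovski \cite{Ars} proved Snevily's conjecture.

\subsection{Outline}
Section~\ref{sec:2} constructs $M$ and computes the content. Section~\ref{sec:3} studies its deformations. Section~\ref{sec:4} treats representations induced from totally real fields. The results stated above are deduced in Section~\ref{sec:5}.

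\subsection{Notation}
We put $k=\O/\varpi$ and $\Omega=\Lambda_{(\varpi)}$. The latter is a discrete valuation ring with residue field $\F=k((X))$. We write $G_S=\Gal(\Q_S/\Q)$, where $\Q_S$ is the maximal extension unramified outside $S$ and $\infty$, and $\kappa:G_S\to\Lambda^\times$ for the tautological character. We fix a complex conjugation $c$ and put $e=(1-c)/2$. All modules are finitely generated.

\section{Selmer complexes}\label{sec:2}
In this section we represent Selmer complexes by matrices, and we factor a fixed power of $\varpi$ out of their Fitting ideals.

\subsection{Preliminaries}\label{sec:21}
Let $\Psi:G_S\to\Delta$ be a continuous homomorphism to a finite abelian $p$-group; we enlarge $S$ when necessary. Put
$$
R_\Delta=\cA\otimes_\O\Omega[\Delta],\qquad R=\cA\otimes_\O\Omega .
$$
The group $G_S$ maps to $R_\Delta^\times$ by the product of its action on $T$, of $\kappa$ and of $\Psi$. So it acts on every left $R_\Delta$-module $N$. The ring $R_\Delta$ is semiperfect, because primitive idempotents of $\cA$ remain primitive modulo the radical of $R_\Delta$.

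We define $C^\bullet(G_S,N)$ as the continuous cochain complex of a stable $\Lambda$-submodule spanning $N$, tensored with $\Omega$, and we define local cochains in the same way. For a $G_{\Q_p}$-stable $\Omega$-submodule $N^0\subset N$, put
$$
C(N,N^0)=\Cone\big(C^\bullet(G_S,N)\to C^\bullet(G_{\Q_p},N/N^0)\big)[-1].
$$
We write $H^2_c(N)=H^2(C(N,0))$. We use the following standard facts; see \cite[\S 1.6]{FK} and \cite[Chapters 4, 5 and 8]{Nek}.
\begin{enumerate}
\item[(C1)] The complex $C^\bullet(G_S,R_\Delta)$ of right $R_\Delta$-modules is perfect, and its derived tensor product with $N$ is $C^\bullet(G_S,N)$. The same holds for local Galois groups, also over the subring spanned by their image.
\item[(C2)] For $\ell\neq p$ we have $H^*(\Q_\ell,N)=0$, and $H^*(G_S,N)$ does not change when $S$ is enlarged. Indeed, $\ell$ is finitely decomposed in $\Q_\infty$, so the relevant Iwasawa cohomology groups are finitely generated over $\Z_p$.
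\item[(C3)] (Poitou--Tate duality.) The $\Omega$-modules $H^2(C(T\otimes\Omega,\Fil T\otimes\Omega))$ and $\cX(T)\otimes\Omega$ have the same length. If $\varpi N=0$ and $N'=\Hom_\F(N,\F(1))$, then $H^2_c(N)$ is naturally the $\F$-dual of $H^1(G_S,N')$.
\end{enumerate}

\subsection{A universal presentation}

\begin{prop}\label{prop:pres}
\begin{enumerate}
\item There are a projective right $R_\Delta$-module $P_\Delta$ and a homomorphism
$$
M_\Delta=(d,\lambda):P_\Delta\oplus eR_\Delta\longrightarrow P_\Delta\oplus R_\Delta
$$
such that $C(N,N^0)$ is quasi-isomorphic, naturally in $(N,N^0)$, to the complex
$$
(P_\Delta\otimes N)\oplus eN\xrightarrow{\ M_\Delta\ }(P_\Delta\otimes N)\oplus N/N^0
$$
in degrees $1$ and $2$. We may take it minimal, meaning that $d$ vanishes modulo the radical.
\item Fix a minimal presentation $(P,M)$ for the trivial group. If $\Psi$ is trivial on $G_{\Q_p}$, then we may take $P_\Delta=P\otimes\Omega[\Delta]$, in such a way that $M_\Delta$ and its comparison maps reduce to those of $M$ modulo the augmentation ideal.
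\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be a simple $R_\Delta$-module. An open subgroup of $G_S$ acts on it through the scalar $\kappa$, which has infinite order. Hence $H^0(G_S,N)=0$, and the cohomology of $N$ lies in degrees $1$ and $2$. By (C1), there is a quasi-isomorphism from a minimal complex of projectives $P^\bullet=[P^1\xrightarrow{d}P^2]$ to $C^\bullet(G_S,R_\Delta)$. Tate's Euler characteristic formula, applied to the reduction of a $k[[X]]$-lattice in $N$, gives
$$
\dim_\F P^1\otimes N-\dim_\F P^2\otimes N=\dim_\F eN .
$$
A projective module is determined by these dimensions, so $P^1\cong P^2\oplus eR_\Delta$. Put $P_\Delta=P^2$.

Let $R^0\subset R_\Delta$ be the $\Omega$-span of the image of $G_{\Q_p}$. For a simple $R^0$-module $N$, the groups $H^0(\Q_p,N)$ and $H^2(\Q_p,N)$ vanish by the same reasoning and local duality. So $\dim H^1(\Q_p,N)=\dim N$, and $C^\bullet(G_{\Q_p},R^0)$ is quasi-isomorphic to $R^0[-1]$. This yields quasi-isomorphisms
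\begin{equation}\label{eq:local}
N[-1]\longrightarrow C^\bullet(G_{\Q_p},N),
\end{equation}
natural in the $R^0$-module $N$. The restriction map $P^\bullet\to C^\bullet(G_{\Q_p},R_\Delta)$ factors through \eqref{eq:local} up to a homotopy. This defines $\lambda:P^1\to R_\Delta$. Fixing the homotopy and taking cones proves (1).

In (2), the ring $R^0$ does not depend on $\Delta$, and we use the same maps \eqref{eq:local}. The reduction of a minimal $M_\Delta$ is a minimal presentation for the trivial group. Two such presentations, with their comparison maps, differ by an isomorphism of the complexes $P^\bullet$ and a homotopy $P^2\to R$. Both lift to $R_\Delta$, since the modules are projective and the augmentation ideal lies in the radical. Modifying $M_\Delta$ by these lifts proves (2).
\end{proof}

\subsection{The content of the Fitting ideal}\label{sec:23}
We fix $(P,M)$ from now on, and put
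$$
P^1=P\oplus eR,\qquad P'=P\oplus R,\qquad \cV=\Hom_R(P^1,P').
$$
Then $\cV$ is a free $\Omega$-module. Let $\Omega'$ be a commutative $\Omega$-algebra, and put $T'=T\otimes\Omega'$. Each $u\in\cV\otimes\Omega'$ induces a map of free $\Omega'$-modules
$$
u_T:(P\otimes T')\oplus eT'\longrightarrow(P\otimes T')\oplus T'/\Fil T'.
$$
Let $h$ be the rank of the target, and let $D(u)$ be the vector of $h\times h$ minors of $u_T$. Its entries are homogeneous polynomials of degree $h$ on $\cV$, with coefficients in $\Omega$.

\begin{lemma}\label{lem:content}
The least valuation of a coefficient of $D$ is $\mu_0(T)$.
\end{lemma}

\begin{proof}
The restriction of $D$ to the block diagonal matrices $\operatorname{diag}(1,ae)$, with $a\in\cA$, contains the $g\times g$ minors of $\pi(a)$ among its entries. So the least valuation is at most $\mu_0(T)$.

For the converse, let $\Omega'$ be the localization at $(\varpi)$ of the ring of polynomials on $\cV$. Let $u=\left(\begin{smallmatrix}u_1&u_2\\u_3&u_4\end{smallmatrix}\right)\in\cV\otimes\Omega'$ be the generic element. The determinant of $u_1$ on $P\otimes\Omega'$ is a polynomial that takes the value $1$, so $u_1$ is invertible. We have $u_4-u_3u_1^{-1}u_2=ae$ for some $a\in\cA\otimes\Omega'$, and $\coker u_T\cong\coker\pi(a)$. Comparing Fitting ideals, we see that every entry of $D(u)$ has valuation at least $\mu_0(T)$.
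\end{proof}

Suppose that $\mu_0(T)$ is finite. Write $\mu_0(T)=v(\varpi^m)$ and $D=\varpi^mD_0$. Let $J_\Delta\subset\Omega[\Delta]$ be the ideal generated by the entries of $D_0(M_\Delta)$. This makes sense for every $\Psi$: the reduction of a minimal $P_\Delta$ is isomorphic to $P$, so $P_\Delta\cong P\otimes\Omega[\Delta]$.

\begin{cor}\label{cor:J}
If $\mu_0(T)$ is finite, then every character $\psi$ of $\Delta$ satisfies
\begin{equation}\label{eq:mu}
\mu(T\otimes\psi)=\mu_0(T)+v\big(\psi(J_\Delta)\big),
\end{equation}
and $J_\Delta$ maps onto $J_{\Delta'}$ for every quotient $\Delta'$ of $\Delta$. If $\mu_0(T)=\infty$, then $\mu(T\otimes\psi)=\infty$.
\end{cor}

Here $v$ is extended to the discrete valuation ring $\Omega\otimes_\O\O[\psi]$.

\begin{proof}
By Proposition~\ref{prop:pres}, the entries of $D(M_\Delta)$ generate the Fitting ideal of
$$
H^2\big(C(T\otimes\Omega[\Delta],\Fil T\otimes\Omega[\Delta])\big),
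$$
and this module commutes with base change. The assertions follow from (C3), since $\varpi$ is not a zero divisor in $\Omega[\Delta']$.
\end{proof}

\section{Deformations by auxiliary primes}\label{sec:3}
The aim of this section is Theorem~\ref{thm:versal}, which says that $J_\Delta$ has bounded order of vanishing modulo $\varpi$ for suitable $\Delta$. Here $S$ is the set fixed for $T$, and a bar denotes reduction modulo $\varpi$.

\subsection{The space of deformations}
Let $\cT\subset\ol\cV$ be the image of
$$
M\circ\End_R(P^1)+\Hom_R(P,P')\circ d .
$$
These are the first order changes of $M$ under the row and column operations that respect the summand $R\subset P'$. Put
$$
r=\dim_\F\ol\cV/\cT,\qquad N=\Hom_\F(\coker\ol M,\F).
$$
Then $N$ is a left $R$-module. By Proposition~\ref{prop:pres},
$$
H^1(G_S,N)=\ker(d\otimes1)\subset P^1\otimes N,\qquad H^2_c(N)=\coker(M\otimes1).
$$
The evaluation map $\ev:P'\otimes N\to\F$ kills the image of $M\otimes1$. By (C3) it corresponds to a class
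$$
y\in H^1(G_S,N').
$$

\begin{lemma}\label{lem:dual}
The pairing $\langle x,u\rangle=\ev((u\otimes1)x)$ identifies $H^1(G_S,N)$ with the dual of $\ol\cV/\cT$.
\end{lemma}

\begin{proof}
Put $\wt N=\Hom_\F(\ol{P'},\F)$, which contains $N$. As $P^1$ is projective, the same formula identifies $P^1\otimes_R\wt N$ with the dual of $\ol\cV$. An element $x$ kills $M\circ\End_R(P^1)$ if and only if it lies in $P^1\otimes N$. It kills $\Hom_R(P,P')\circ d$ if and only if $(d\otimes1)x=0$.
\end{proof}

\subsection{The derivative at an auxiliary prime}
Fix $n\geq1$. Let $L_n\subset\Q_S$ be generated by $\mu_{p^n}$, the $p^n$th roots of the primes in $S$, and the fixed field of the kernel of $G_S\to(\cA/\varpi)^\times$. We call a prime $\ell\notin S$ \emph{auxiliary} if it splits completely in $L_n$. For such $\ell$ we choose a surjection $\psi_\ell:G_\Q\to\Z/p^n\Z$ of conductor $\ell$. It is trivial on $G_{\Q_q}$ for all $q\in S$.

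Write $(\,,\,):N\times N'\to\F(1)$ for the canonical pairing. We represent $y$, and each $x\in H^1(G_S,N)$, by cocycles. The group $H^2(G_S,\mu_p)=\operatorname{Br}(\Z[1/S])[p]$ injects into the sum of the local Brauer groups at the primes $q\in S\smallsetminus\{p\}$. By (C2), $x$ is trivial at these primes. Hence $x\cup y$ is the coboundary of a continuous cochain $w_x:G_S\to\F(1)$. Explicitly,
\begin{equation}\label{eq:w}
w_x(\sigma\tau)=w_x(\sigma)+\sigma w_x(\tau)-(x(\sigma),\sigma y(\tau)).
\end{equation}
We make these choices linearly in $x$, and identify $\F(1)$ with $\F$ as a vector space.

Let $\cU=\{\phi\in\Gal(\Q_S/L_n)\mid\kappa(\phi)\neq1\}$. This is an open subset of $G_S$, and $\phi\in\cU$ acts on $N$ as the scalar $\kappa(\phi)$. Define a continuous function $f_x:\cU\to\F$ by
$$
f_x(\phi)=w_x(\phi)-\frac{(x(\phi),y(\phi))}{\kappa(\phi)-1}.
$$

Let $Q=\{\ell_1,\dots,\ell_s\}$ be a set of auxiliary primes. Put $\Delta_Q=(\Z/p^n\Z)^s$ and $\Psi=(\psi_{\ell_i})_i$, and let $1+t_i$ be the standard generators of $\Delta_Q$. By Proposition~\ref{prop:pres}(2), there are $M_i\in\ol\cV$ with
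$$
M_{\Delta_Q}\equiv M+\sum_it_iM_i\mod\big(\varpi,(t_1,\dots,t_s)^2\big).
$$

\begin{lemma}\label{lem:frob}
Let $\phi\in G_S$ be any Frobenius element at $\ell_i$. There is $c_i\in\F_p^\times$ such that $\langle x,M_i\rangle=c_if_x(\phi)$ for all $x\in H^1(G_S,N)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_i$, and let $\psi$ be $\psi_\ell$ modulo $p$. Make $N[\epsilon]=N\oplus\epsilon N$ into an $R_{\Delta_Q}$-module by $t_i=\epsilon$, $\epsilon^2=0$ and $t_j=0$ for $j\neq i$. The first summand is stable under $G_{\Q_p}$, so we have an exact sequence of pairs
$$
0\to(\epsilon N,0)\to(N[\epsilon],N)\to(N,N)\to0 .
$$
We compute its connecting map $H^1(G_S,N)\to H^2_c(N)$ in two ways. By Proposition~\ref{prop:pres}, it sends $x$ to $(M_i\otimes1)x$. On cochains, it sends $x$ to $\psi\cup x$ with the zero trivialization at $p$. Thus $\langle x,M_i\rangle$ is the Poitou--Tate pairing of the latter class with $y$.

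Recall how this pairing is computed. Let $z$ be a $2$-cocycle of $G_{S\cup\{\ell\}}$ with local trivializations $b_q$, and choose $z'$ with coboundary $z\cup y$. The pairing is then $\pm\sum_q\inv_q(b_q\cup y-z')$. For $z=\psi\cup x$ we take $z'=-\psi\cup w_x$. At $q\in S$ the character $\psi$ vanishes, so we take $b_q=0$ and get no contribution. At $\ell$, the cocycle $x$ is the coboundary of $\nu=x(\phi)/(\kappa(\phi)-1)$, and we take $b_\ell=-\psi\cup\nu$. By (C2), the choices at $q\neq p$ do not matter. Hence
$$
\langle x,M_i\rangle=\pm\inv_\ell\big(\psi\cup(w_x-\nu\cup y)\big).
$$
Now $w_x-\nu\cup y$ is an unramified homomorphism $G_{\Q_\ell}\to\F(1)$ with value $f_x(\phi)$ at $\phi$. Since $\psi$ is ramified at $\ell$, the formula for the tame symbol gives the result.
\end{proof}

\begin{lemma}\label{lem:span}
If $x\in H^1(G_S,N)$ is nonzero, then $f_x$ is not identically zero on $\cU$.
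\end{lemma}

\begin{proof}
The normal subgroup $H=\Gal(\Q_S/L_n(\mu_{p^\infty}))$ acts trivially on $N$, $N'$ and $\F(1)$. For $\sigma,\tau\in H$ and $\phi\in\cU$, the cocycle relations and \eqref{eq:w} give
$$
f_x(\sigma\tau\phi)-f_x(\sigma\phi)-f_x(\tau\phi)+f_x(\phi)
=-\frac{\kappa(\phi)\,(x(\sigma),y(\tau))+(x(\tau),y(\sigma))}{\kappa(\phi)-1}.
$$
Suppose that $f_x=0$. Since $\kappa(\phi)\in\F$ takes more than one value, we obtain
\begin{equation}\label{eq:orth}
(x(\sigma),y(\tau))=0\quad\text{for all }\sigma,\tau\in H .
\end{equation}

Let $N_1\subset N$ be the $\F$-span of $x(H)$. It is stable under $G_S$. It is therefore an $R$-submodule, because the image of $G_S$ spans $R$ over $\Omega$. The group $\Gal(L_n(\mu_{p^\infty})/L_n)$ is central in $G_S/H$, and it acts on $N/N_1$ and on $N_1'$ by the nontrivial scalars $\kappa^{\pm1}$. So $H^1(G_S/H,-)$ vanishes for both modules, and restriction to $H$ is injective on their first cohomology.

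It follows that $x$ maps to zero in $H^1(G_S,N/N_1)$, that is, $x\in P^1\otimes N_1$. By \eqref{eq:orth}, it also follows that $y$ maps to zero in $H^1(G_S,N_1')$. By the naturality in (C3), this means that $\ev$ vanishes on $P'\otimes N_1$. But the elements of $N_1$ are linear forms on $P'$. Hence $N_1=0$ and $x=0$.
\end{proof}

\subsection{The order of vanishing}
By a \emph{Chebotarev set} we mean the set of primes outside $S$ with a given Frobenius class in a finite quotient of $G_S$. The integers $r$ and $h$ do not depend on $n$.

\begin{thm}\label{thm:versal}
Suppose that $\mu_0(T)$ is finite and $p^n>h$. There are disjoint Chebotarev sets $\cP_1,\dots,\cP_r$ of auxiliary primes such that, for every $Q=\{\ell_1,\dots,\ell_r\}$ with $\ell_i\in\cP_i$,
$$
J_{\Delta_Q}\not\subset\big(\varpi,(t_1,\dots,t_r)^{h+1}\big).
$$
\end{thm}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $H^1(G_S,N)$. By Lemma~\ref{lem:span}, the functions $f_{x_j}$ are linearly independent. By continuity, there are nonempty open sets $\cU_i\subset\cU$ such that $\det(f_{x_j}(\phi_i))\neq0$ whenever $\phi_i\in\cU_i$ for all $i$. Choose a Chebotarev set $\cP_i$ whose primes all have a Frobenius element in $\cU_i$. By Lemmas~\ref{lem:dual} and~\ref{lem:frob}, these sets are disjoint, and for any $Q$ as in the statement $M_1,\dots,M_r$ form a basis of $\ol\cV/\cT$.

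Choose a basis of $\cT$ consisting of elements $M\alpha_j+\beta_jd$ for $1\leq j\leq b$, and put
$$
\Omega'=\F[t_1,\dots,t_r,s_1,\dots,s_b]/(t,s)^{h+1}.
$$
Since $p^n>h$, this is an $\Omega[\Delta_Q]$-algebra. With $\mathrm{pr}:P'\to P$ the projection, set
$$
\wt M=\Big(1+\sum_js_j\beta_j\circ\mathrm{pr}\Big)\,M_{\Delta_Q}\,\Big(1+\sum_js_j\alpha_j\Big)\in\cV\otimes\Omega'.
$$
Its constant term is $\ol M$, and its linear coefficients form a basis of $\ol\cV$. Let $\mathfrak m$ be the ideal of the point $\ol M$ in the ring $\F[\ol\cV]$ of polynomials on $\ol\cV$. Then evaluation at $\wt M$ is an isomorphism $\F[\ol\cV]/\mathfrak m^{h+1}\to\Omega'$. By Lemma~\ref{lem:content}, some entry of $D_0$ reduces to a nonzero polynomial of degree $h$. Such a polynomial does not lie in $\mathfrak m^{h+1}$. Therefore $D_0(\wt M)\neq0$.

The left factor of $\wt M$ is the identity on the summand $R$ of $P'$, so it acts on the target of $u_T$. By the Cauchy--Binet formula, multiplying $u$ by factors of this shape transforms $D(u)$ by a matrix. This is a polynomial identity over $\Omega$, so it also holds for $D_0$. Hence $D_0(M_{\Delta_Q})\neq0$ in $\Omega'$, as required.
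\end{proof}

\begin{remark}
The integers $\mathfrak f$ that have a prime factor in each $\cP_i$ have density one. For them, let $\Delta$ be the maximal $p$-quotient of $(\Z/\mathfrak f\Z)^\times$. By Theorem~\ref{thm:versal} and Corollary~\ref{cor:J}, the equivariant Fitting ideal $\varpi^mJ_\Delta$ is not divisible by $\varpi^{m+1}$. In this equivariant sense the equality $\mu=\mu_0$ holds with no error term.
\end{remark}

\section{Representations induced from totally real fields}\label{sec:4}
This section contains the linear algebra behind Theorem~\ref{thm:B}. All vector spaces are over an algebraic closure $\ol k$ of $k$.

\subsection{A combinatorial lemma}
The following argument is that of Arsovski \cite{Ars}, applied to rectangular matrices.

\begin{lemma}\label{lem:Ars}
Consider a matrix with at least as many rows as columns. Suppose that each entry is a nonzero multiple of one of the variables $x_1,\dots,x_d$, and that no variable occurs twice in a row or in a column. Substitute $x_j=s^{b^{d-j}}$, where $b>d$ is an integer. Then the matrix is injective for generic $s$, and its image tends to a coordinate subspace as $s\to\infty$.
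\end{lemma}

\begin{proof}
Each injection from columns to rows gives a monomial, and these are the terms of the maximal minors. We claim that exactly one injection gives the lexicographically largest monomial. The positions of the first variable that occurs lie in distinct rows and columns, so some injection contains all of them. An injection with the largest monomial must then contain all of them. Deleting their rows and columns, we obtain the claim by induction.

There are at most $d$ columns, so the substitution turns the lexicographic order into the order by degree in $s$. Thus one maximal minor is nonzero and has larger degree than all the others.
\end{proof}

\subsection{Transversality}\label{sec:42}
Let $F$ be totally real of degree $d$, and let $U$ be a representation of $G_F$ with finite image. Write
$$
V=\Ind_F^\Q U=\bigoplus_{\sigma\in G_\Q/G_F}V_\sigma .
$$
As $F$ is totally real, $c$ preserves each $V_\sigma$, so $V^-=\bigoplus V_\sigma^-$. Let $\Fil=\bigoplus\Fil_\sigma$ be a subspace with $\Fil_\sigma\subset V_\sigma$ and $\dim\Fil+\dim V^-=\dim V$. We call $(U,\Fil)$ \emph{transversal} if some $a\in\ol k[G_\Q]$ induces an isomorphism $\pi(a):V^-\to V/\Fil$. A generic $a$ then does so.

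Let $\wt F$ be the Galois closure of $F$. Then $V$ embeds diagonally in $\Ind_{\wt F}^\Q U$, to which we pull back the subspaces $\Fil_\sigma$. If $\pi(a)$ is injective for the larger representation, it is injective for $V$. So transversality over $\wt F$ implies transversality over $F$.

When $F$ is Galois over $\Q$, we choose a lift $g_\gamma\in G_\Q$ of each $\gamma\in\Gal(F/\Q)$. The coset $g_\gamma G_F$ carries $V_\tau$ to $V_{\gamma\tau}$.

\begin{lemma}\label{lem:char}
If $\dim U=1$, then $(U,\Fil)$ is transversal.
\end{lemma}

\begin{proof}
We may assume that $F$ is Galois. For $a=\sum x_\gamma g_\gamma$, the entry of $\pi(a)$ at $(\sigma,\tau)$ is a nonzero multiple of $x_{\sigma\tau^{-1}}$. Apply Lemma~\ref{lem:Ars}.
\end{proof}

For the rest of the section, $U$ is two-dimensional and totally odd, and each $\Fil_\sigma$ is a line.

\begin{prop}\label{prop:irred}
If $U$ is irreducible, then $(U,\Fil)$ is transversal.
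\end{prop}

\begin{proof}
Suppose first that $U$ stays irreducible over $\wt F$. We may then assume $F=\wt F$. By irreducibility, a generic element $a_\gamma$ of the span of $g_\gamma G_F$ induces a nonzero map $V_\tau^-\to V_{\gamma\tau}/\Fil_{\gamma\tau}$ for every $\tau$. Apply Lemma~\ref{lem:Ars} to $\pi(\sum x_\gamma a_\gamma)$.

Otherwise, by Clifford's theorem, $U|_{G_{\wt F}}$ is a sum of two characters. They are distinct, since $c\in G_{\wt F}$. So $U$ is induced from a character of a quadratic extension $F'\subset\wt F$ of $F$, and $V$ is a sum of lines indexed by $G_\Q/G_{F'}$. The group $G_{\wt F}$ acts on the two lines in each $V_\sigma$ by distinct characters.

Let $b(s)$ act on the $G_{\wt F}$-isotypic components of $V$ by distinct powers of $s$. This operator and its inverse lie in the image of $\ol k[G_{\wt F}]$. As $s\to0$, the subspace $b(s)\Fil$ tends to a subspace $\Fil'$ that is a sum of some of our lines. By Lemma~\ref{lem:char} for $F'$, there is $a$ with $aV^-\oplus\Fil'=V$. Then $aV^-\oplus b(s)\Fil=V$ for generic $s$, and $\pi(b(s)^{-1}a)$ is an isomorphism.
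\end{proof}

A $G_F$-stable line $l\subset U$ gives lines $l_\sigma\subset V_\sigma$. We put
$$
\deg l=\#\{\sigma\mid V_\sigma^-=l_\sigma\}+\#\{\sigma\mid\Fil_\sigma=l_\sigma\}-d .
$$

\begin{prop}\label{prop:nonsplit}
If $U$ is a nonsplit extension of two characters, and its stable line $l$ has $\deg l\leq0$, then $(U,\Fil)$ is transversal.
\end{prop}

\begin{proof}
The ratio of the two characters is nontrivial on $G_{\wt F}$. By inflation--restriction, $U$ stays nonsplit over $\wt F$. The degree of $l$ is multiplied by $[\wt F:F]$, so we may assume that $F$ is Galois. Put
$$
C_1=\{\tau\mid V_\tau^-=l_\tau\},\qquad R_1=\{\sigma\mid\Fil_\sigma=l_\sigma\},
$$
and let $C_2$ and $R_2$ be their complements. Then $|R_2|-|C_1|=|C_2|-|R_1|=-\deg l\geq0$. With rows ordered as $(R_2,R_1)$ and columns as $(C_1,C_2)$, we have
$$
\pi(a)=\begin{pmatrix}\alpha(a)&\beta(a)\\0&\delta(a)\end{pmatrix}.
$$
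This matrix is invertible if $\alpha(a)$ is injective, $\delta(a)$ is surjective, and $\beta(a)$ induces an isomorphism $\ker\delta(a)\to\coker\alpha(a)$.

Take $a=\sum x_\gamma g_\gamma$. Lemma~\ref{lem:Ars} applies to $\alpha(a)$ and to the transpose of $\delta(a)$, with the same substitution. So for generic $s$ the first two conditions hold. As $s\to\infty$, the image of $\alpha(a)$ and the kernel of $\delta(a)$ tend to coordinate subspaces $I\subset\ol k^{R_2}$ and $K\subset\ol k^{C_2}$.

Let $H\subset G_F$ be the common kernel of all $G_\Q$-conjugates of the two characters. Its index in $G_F$ is prime to $p$, so it acts nontrivially on every $V_\tau$. Hence a generic linear combination $a_0$ of elements $\eta-1$, with $\eta\in H$, kills each $l_\tau$ and maps each $V_\tau$ onto $l_\tau$. Put $a'=\sum y_\gamma g_\gamma a_0$. Then $\alpha(a')=0$ and $\delta(a')=0$, and the entry of $\beta(a')$ at $(\sigma,\tau)$ is a nonzero multiple of $y_{\sigma\tau^{-1}}$.

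By Lemma~\ref{lem:Ars}, we can fix the $y_\gamma$ so that $\beta(a'):K\to\ol k^{R_2}/I$ is an isomorphism. This is an open condition on $(I,K)$. So we can fix $s$ such that the first two conditions hold and $\beta(a'):\ker\delta(a)\to\coker\alpha(a)$ is an isomorphism. Then $\pi(a+za')$ is invertible for all but finitely many scalars $z$.
\end{proof}

\section{Main results}\label{sec:5}
We first pass from the group ring to individual characters, which proves Theorem~\ref{thm:A}. We then prove Theorem~\ref{thm:B} and the corollaries.

\subsection{Proof of main results: Part 1}

\begin{lemma}\label{lem:Dini}
Given $r$, $h$ and $\delta>0$, there is an integer $B$ with the following property. If $\vartheta\in\F_p[[Y,t_1,\dots,t_r]]$ and $\vartheta(0,t)\notin(t)^{h+1}$, then the set of $a\in\Z_p^r$ with
$$
\vartheta\big(Y,(1+Y)^{a_1}-1,\dots,(1+Y)^{a_r}-1\big)\equiv0\mod Y^B
$$
has Haar measure less than $\delta$.
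\end{lemma}

\begin{proof}
Call this measure $m_B(\vartheta)$. The elements $t_r+1-(1+Y)^{a_r}$, for $a_r\in\Z_p$, are pairwise nonassociate primes. So only finitely many of them divide a given nonzero series. By induction on $r$ and Fubini's theorem, the substituted series is nonzero for almost every $a$. Hence $m_B(\vartheta)$ decreases to $0$ as $B\to\infty$.

Each $m_B$ is a locally constant function of $\vartheta$, and the series $\vartheta$ under consideration form a compact set. By Dini's theorem, the convergence is uniform.
\end{proof}

\begin{lemma}\label{lem:count}
Let $n\geq2$, and let $\cP$ be a Chebotarev set of auxiliary primes. Among the Dirichlet characters with $\psi^{p^n}=1$, those of order less than $p^n$ have density zero. So do those whose conductor has no prime factor in $\cP$.
\end{lemma}

\begin{proof}
We use Wirsing's theorem \cite{Wir} in the following form. Let $f\geq0$ be multiplicative and bounded on prime powers, with mean value $\tau>0$ on the primes. Then $\sum_{j\leq x}f(j)=x(\log x)^{\tau-1+o(1)}$.

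The number of characters of conductor $j$ with $\psi^{p^n}=1$ is such a function. Its value at a prime $\ell\neq p$ is $\gcd(\ell-1,p^n)-1$, so $\tau=n$. For the two subfamilies, the mean values are positive and strictly smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) is Corollary~\ref{cor:J}. For (2), fix $\delta>0$ and take $B$ from Lemma~\ref{lem:Dini}. Let $\zeta$ be a primitive $p^n$th root of unity, where $n\geq2$ is so large that
$$
p^n>\max(h,B)\qquad\text{and}\qquad B\,v(\zeta-1)\leq v(\varpi).
$$
Take $\cP_1,\dots,\cP_r$ from Theorem~\ref{thm:versal}. By Lemma~\ref{lem:count}, we may work with all characters satisfying $\psi^{p^n}=1$, and we may assume that the conductor has a prime factor in each $\cP_i$. Let $\ell_i$ be the least one, and put $Q=\{\ell_1,\dots,\ell_r\}$. We can write uniquely
$$
\psi=\zeta^{\psi_0+a_1\psi_{\ell_1}+\dots+a_r\psi_{\ell_r}},
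$$
where $\psi_0:G_\Q\to\Z/p^n\Z$ is unramified at $Q$ and each $a_i\in\Z/p^n\Z$ is nonzero. Fixing $(Q,\psi_0)$ divides our characters into classes of size $(p^n-1)^r$, and the conductor is constant on each class. It suffices to bound the proportion of exceptions in one class.

Put $\Delta=\Z/p^n\Z\times\Delta_Q$ and $\Psi=(\psi_0,\psi_{\ell_1},\dots,\psi_{\ell_r})$. Let $1+Y$ be the generator of the first factor. By Theorem~\ref{thm:versal} and Corollary~\ref{cor:J}, some element of $J_\Delta$ is represented by a polynomial $\theta\in\Omega[Y,t_1,\dots,t_r]$ with $\ol\theta(0,t)\notin(t)^{h+1}$. Applying a suitable $\F_p$-linear form $\F\to\F_p$ to the coefficients of $\ol\theta$, we get a series $\vartheta$ as in Lemma~\ref{lem:Dini}.

Represent the $a_i$ by positive integers, and expand
$$
\theta\big(Y,(1+Y)^{a_1}-1,\dots,(1+Y)^{a_r}-1\big)=\sum_jc_jY^j,\qquad c_j\in\Omega .
$$
Since $p^n>B$, the congruence in Lemma~\ref{lem:Dini} depends only on $a$ modulo $p^n$. So, apart from a proportion at most $\delta p^{nr}/(p^n-1)^r\leq2^r\delta$ of the class, some $c_j$ with $j<B$ is a unit. Let $j_0$ be the least such index. In the sum $\psi(\theta)=\sum c_j(\zeta-1)^j$, the term of index $j_0$ has strictly smaller valuation than all the others. By \eqref{eq:mu},
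$$
\mu(T\otimes\psi)-\mu_0(T)\leq j_0\,v(\zeta-1)<\frac{B}{(p-1)p^{n-1}}.
$$
Neither $B$ nor $r$ depends on $n$, and $\delta$ was arbitrary. This proves (2).
\end{proof}

\begin{remark}\label{rem:sharp}
The ring $\Omega[\Delta]$ is local, so $J_\Delta$ is the unit ideal if and only if $\mu(T)=\mu_0(T)$. In that case $\mu(T\otimes\psi)=\mu_0(T)$ for all $\psi$ of $p$-power order. Otherwise, \eqref{eq:mu} gives
$$
\mu(T\otimes\psi)-\mu_0(T)\geq\min\big(v(\varpi),v(\zeta-1)\big)
$$
for every $\psi$ of order $p^n$. So the order of the error term in Theorem~\ref{thm:A} is exact unless $\mu(T)=\mu_0(T)$.
\end{remark}

\subsection{Proof of main results: Part 2}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a stable lattice $L$, put $T=\Ind_F^\Q L$ and $U=L\otimes\ol k$. By Mackey's formula, the reduction of $\Fil T$ is a sum of lines $\Fil_\sigma$ as in Section~\ref{sec:42}. We have $\mu_0(T)=0$ if and only if $(U,\Fil)$ is transversal. If $U$ is irreducible, Proposition~\ref{prop:irred} applies.

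Suppose that $U$ is reducible. Its stable lines are eigenlines of $c$, so they are defined over $k$. Measure the volume of a lattice additively, by its length relative to a fixed lattice in the same vector space, and put
$$
\eta(L)=\vol(T^-)-\vol(T/\Fil T).
$$
Both modules have rank $d$, so $\eta$ is invariant under homothety. Since $\rho$ is irreducible, there are finitely many stable lattices up to homothety. Choose $L$ with $\eta(L)$ maximal. For a stable line $l\subset L/\varpi L$, let $L'\supset L$ be the lattice with $L'/L=\varpi^{-1}l$. Then
$$
\eta(L')-\eta(L)=\#\{\sigma\mid V_\sigma^-=l_\sigma\}-\#\{\sigma\mid\Fil_\sigma\neq l_\sigma\}=\deg l .
$$
Hence $\deg l\leq0$ for every stable line. If $U$ is nonsplit, Proposition~\ref{prop:nonsplit} applies.

Finally, suppose that $U=l_1\oplus l_2$. Each $V_\sigma^-$ is one of the two lines $l_{1,\sigma}$ and $l_{2,\sigma}$. By the hypothesis at $p$, so is each $\Fil_\sigma$. Thus $\deg l_1+\deg l_2=0$, and both degrees vanish. This is the dimension condition needed to apply Lemma~\ref{lem:char} to $l_1$ and to $l_2$. A generic $a$ works for both.
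\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DR}]
Take $T=\Ind_F^\Q\O(\chi^{-1})(1)$ and $\Fil T=0$. Then $T^-=T$ and $\pi(1)$ is the identity, so $\mu_0(T)=0$. Up to modules finitely generated over $\Z_p$, the module $\cX(T\otimes\psi^{-1})$ is induced from the dual of the $p$-ramified Selmer group of $\chi\psi$ over $F\Q_\infty$. For every totally even character, the $\mu$-invariant of this Selmer group equals that of the Deligne--Ribet power series. This is Wiles's theorem \cite[Theorem 1.4]{Wil}, in the form for characters of arbitrary order given by Greenberg \cite{Gre3}. The first assertion now follows from Theorem~\ref{thm:A}.

By \cite[\S 6]{Shi}, the series $A(\chi_1\psi,\chi_2)$ is obtained from $G_{\chi_1\chi_2^{-1}\omega^2\psi}$, with $\omega$ the Teichm\"uller character, by an automorphism of $\Lambda$ and multiplication by Euler factors at primes not above $p$. Neither operation changes the $\mu$-invariant.
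\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
For a number field $K$, put $T_K=\Ind_K^\Q\Z_p(1)$ and $\Fil T_K=T_K$. Then $\mu_0(T_K)=0$. Since all primes are finitely decomposed in $K\Q_\infty$, we have $\mu(T_K)=\mu(K)$.

If $K\cap\Q_\psi\neq\Q$, then $\psi^{p^{n-1}}$ lies in a fixed finite set. By the estimate in the proof of Lemma~\ref{lem:count}, such $\psi$ have density zero. For the others there is an exact sequence
$$
0\to T_{K\Q_{\psi^p}}\to T_{K\Q_\psi}\to T_K\otimes\Z_p[\psi]\to0 .
$$
The functor $N\mapsto H^2(C(N,N))$ is right exact. Hence
$$
\mu(K\Q_\psi)\leq\mu(K\Q_{\psi^p})+(p-1)p^{n-1}\mu(T_K\otimes\psi),
$$
and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AV}]
Let $B'$ be the Weil restriction of $B$ to $\Q$, and put $V=V_pB'$. Let $\Fil\subset V$ be induced from the formal groups of $B$ at the primes above $p$. By Faltings's theorem \cite{Fal}, $\cA[1/p]$ is the commutant in $\End(V)$ of the semisimple algebra $E=\End_\Q(B')\otimes\Q_p$.

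Let $u\in\End_\Q(B')$ have trace $t$ on $\Lie B'$. Complex conjugation acts antilinearly on $H_1(B'(\C),\R)=\Lie B'\otimes\C$. So $u$ has trace $t$ on each of its two eigenspaces in $V$. By the Hodge--Tate decomposition, $\Fil\otimes\C_p\cong\Lie B'\otimes\C_p(1)$. So $u$ has trace $t$ on $\Fil$, and hence on $V/\Fil$.

It follows that $V^-$ and $V/\Fil$ are isomorphic $E$-modules. By semisimplicity, an isomorphism between them is induced by an $E$-linear endomorphism of $V$, that is, by an element of $\cA[1/p]$. Thus $\mu_0$ is finite, and Theorem~\ref{thm:A} applies. Applying this to the dual of $B$ gives the statement on the Selmer groups of $B$.

Now let $B$ be an elliptic curve and $F$ be totally real. Then $\End_F(B)=\Z$, so $V_pB$ is irreducible by \cite{Fal}. If $p$ is unramified in $F$, the two residual characters at each $\mathfrak p\mid p$ differ on inertia. The lattice given by Theorem~\ref{thm:B} is the Tate module of an $F$-isogenous curve, and Theorem~\ref{thm:A} completes the proof.
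\end{proof}

\begin{thebibliography}{Gre3}

\bibitem[Ars]{Ars} B. Arsovski, A proof of Snevily's conjecture, Israel J. Math. \textbf{182} (2011), 505--508.

\bibitem[BP]{BP} J. Bella\"iche and R. Pollack, Congruences with Eisenstein series and $\mu$-invariants, arXiv:1806.04240.

\bibitem[CS]{CS} J. Coates and R. Sujatha, Fine Selmer groups of elliptic curves over $p$-adic Lie extensions, Math. Ann. \textbf{331} (2005), 809--839.

\bibitem[DR]{DR} P. Deligne and K. A. Ribet, Values of abelian $L$-functions at negative integers over totally real fields, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem[Dri]{Dri} M. Drinen, Iwasawa $\mu$-invariants of elliptic curves and their symmetric powers, J. Number Theory \textbf{102} (2003), 191--213.

\bibitem[Fal]{Fal} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, Invent. Math. \textbf{73} (1983), 349--366.

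\bibitem[FW]{FW} B. Ferrero and L. Washington, The Iwasawa invariant $\mu_p$ vanishes for abelian number fields, Ann. of Math. \textbf{109} (1979), 377--395.

\bibitem[FN]{FN} M. Fischer and A. C. Nordentoft, Diophantine rank stability and non-vanishing of $L$-functions, arXiv:2606.31646.

\bibitem[FK]{FK} T. Fukaya and K. Kato, A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem[GZ]{GZ} Geng and Zhai, On Greenberg's conjecture for elliptic curves, arXiv:2612.29268.

\bibitem[Gre1]{Gre1} R. Greenberg, Iwasawa theory for $p$-adic representations, Adv. Stud. Pure Math. \textbf{17} (1989), 97--137.

\bibitem[Gre2]{Gre2} R. Greenberg, Iwasawa theory for elliptic curves, Lecture Notes in Math. 1716, Springer, 1999, 51--144.

\bibitem[Gre3]{Gre3} R. Greenberg, On $p$-adic Artin $L$-functions II, Iwasawa Theory 2012, Contrib. Math. Comput. Sci. 7, Springer, 2014, 227--245.

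\bibitem[Hor]{Hor} Horizontal Iwasawa theory and applications, preprint, arXiv:2612.08228.

\bibitem[Iwa]{Iwa} K. Iwasawa, On the $\mu$-invariants of $\Z_l$-extensions, Number theory, algebraic geometry and commutative algebra, Kinokuniya, Tokyo, 1973, 1--11.

\bibitem[KN]{KN} D. Kriz and A. C. Nordentoft, Horizontal $p$-adic $L$-functions, arXiv:2310.20678.

\bibitem[Kur]{Kur} M. Kurihara, Refined Iwasawa theory and Kolyvagin systems of Gauss sum type, Proc. London Math. Soc. \textbf{104} (2012), 728--769.

\bibitem[Lan]{Lan} S. Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem[LY]{LY} Z. Lin and M. Yin, On Greenberg's conjecture for rational elliptic curves at Eisenstein primes, arXiv:2609.40282.

\bibitem[Maz]{Maz} B. Mazur, Rational points of abelian varieties with values in towers of number fields, Invent. Math. \textbf{18} (1972), 183--266.

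\bibitem[MR]{MR} B. Mazur and K. Rubin, Organizing the arithmetic of elliptic curves, Adv. Math. \textbf{198} (2005), 504--546.

\bibitem[Nek]{Nek} J. Nekov\'a\v{r}, Selmer complexes, Ast\'erisque \textbf{310} (2006).

\bibitem[Oht]{Oht} M. Ohta, Congruence modules related to Eisenstein series, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 225--269.

\bibitem[PT]{PT} V. Pa\c{s}ol and G. C. \c{T}urca\c{s}, Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture, arXiv:2612.43980.

\bibitem[Per]{Per} B. Perrin-Riou, Variation de la fonction $L$ $p$-adique par isog\'enie, Adv. Stud. Pure Math. \textbf{17} (1989), 347--358.

\bibitem[Roy]{Roy} D. Roy, Matrices whose coefficients are linear forms in logarithms, J. Number Theory \textbf{41} (1992), 22--47.

\bibitem[Sha]{Sha} R. Sharifi, A reciprocity map and the two-variable $p$-adic $L$-function, Ann. of Math. \textbf{173} (2011), 251--300.

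\bibitem[Shi]{Shi} S.-C. Shih, On congruence modules related to Hilbert Eisenstein series, Math. Z. \textbf{296} (2020).

\bibitem[Smi]{Smi} A. Smith, The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, arXiv:2207.05674.

\bibitem[Wil]{Wil} A. Wiles, The Iwasawa conjecture for totally real fields, Ann. of Math. \textbf{131} (1990), 493--540.

\bibitem[Wir]{Wir} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen, Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}
\end{document}
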